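# Signaling in Information Hierarchies

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *multi-channel Bayesian persuasion*, where an informed sender speaks on several channels, each receiver hears some of them, and the sender's utility is a weighted sum over the receivers. The known approximation scheme for this problem makes two assumptions: the receivers, ordered by the channels they hear, form a forest, and the number $d$ of states is constant. We determine what happens when either one is dropped, allowing receivers to play $\epsilon$-best responses. We begin with two negative results. Outside forests there is no PTAS unless $\mathsf P=\mathsf{NP}$, even with four states. On forests with many states and many actions, quasi-polynomial time is necessary under the Exponential Time Hypothesis. We then show that it is also sufficient, for both orientations of a rooted forest. When the roots are the best informed, we give a QPTAS based on a decomposition into $q$-uniform posteriors that form an approximate martingale. When the roots are the least informed, we give a randomized algorithm with running time $d^{O(\log k)}$ times a polynomial, where $k$ is the number of actions. This is a PTAS for constant $k$ at any depth, and it essentially matches our lower bound.

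## 1 Introduction

In *multi-channel persuasion*, a sender who knows the state of nature speaks on several channels, and each receiver hears only some of them (Babichenko et al. 2022). A receiver who hears everything that another one hears cannot be kept less informed. The channels therefore arrange the receivers in an *information hierarchy*.

Two shapes are common. In a *reporting forest*, each manager reads whatever is sent to their subordinates. In a *broadcast forest*, audiences are nested, as with national, regional, and personal announcements. A chain has both shapes, and it models a sequence of public announcements about a fixed state. Public and private signaling correspond to a single node and to isolated nodes, respectively.

We consider a sender with commitment power (Kamenica and Gentzkow 2011) whose utility is additive over the receivers. Babichenko et al. (2022) give an additive FPTAS when the hierarchy is a directed forest and the number $d$ of states is constant. Their algorithm uses a grid over the simplex of beliefs, whose size is exponential in $d$. Their hardness result concerns non-additive objectives. This leaves two questions: *is the forest needed, and can many states be handled?*

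**Original Contributions.** We answer both questions. We look for schemes that lose at most $\epsilon$ in utility and in which the receivers play $\epsilon$-best responses. With many states this relaxation is unavoidable, since exact persuasiveness admits no additive PTAS even for public signaling (Dughmi and Xu 2017). The table gives our bounds for fixed $\epsilon$, where $N$ is the input size and $k$ is the number of actions per receiver.

| Hierarchy | Running time | Lower bound |
|---|---|---|
| Arbitrary | | No PTAS, even for $d=4$, $k=3$ |
| Reporting forest, constant depth | $\mathrm{poly}(N)\,d^{O(\log k)}$ | $N^{\log^{1-o(1)}N}$ for unbounded $k$ |
| Reporting forest, any depth | $\mathrm{poly}(N)\,d^{O(\log^2 d\,\log k)}$ | Same |
| Broadcast forest, any depth | $\mathrm{poly}(N)\,d^{O(\log k)}$ | Same |

We start from the method that Castiglioni et al. (2022) developed for posted price auctions. They replace each buyer's posterior with a random $q$-uniform posterior having the same mean. They show that the objective is stable under this replacement, and they let an LP tie the resulting marginals together.

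In their setting the marginals are tied only through the state. In a hierarchy they must also form a martingale, and an exact martingale of $q$-uniform posteriors is too restrictive: once one receiver's posterior has at most $q$ states in its support, so do the posteriors of all better informed receivers. We therefore require the martingale condition only approximately, and we restore it when rounding. An entropy argument reduces the depth to $O(\log d)$, which keeps the accumulated error small. For broadcast forests we obtain a smaller family of posteriors by sampling receivers instead of states.

Two cases remain open. We do not know whether deep reporting forests admit a PTAS for constant $k$, and we do not treat trees that mix the two orientations.

**Related Works.** The closest work is that of Babichenko et al. (2022), from which we take the model and Lemma 2. Brooks, Frankel, and Kamenica (2022) characterize the hierarchies in which pairwise Blackwell comparisons can always be realized jointly. Zabarnyi (2026) studies non-additive objectives on forests, including a constant-factor approximation for submodular objectives at constant depth. Decompositions into $q$-uniform posteriors were used for public signaling by Cheng et al. (2015) and Xu (2020), and for disjoint audiences by Castiglioni and Gatti (2021). Castiglioni, Celli, and Gatti (2020) prove a quasi-polynomial lower bound for public signaling with a non-additive voting objective.

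We also borrow ideas from other areas. Guo and Obłój (2019) relax martingale constraints in optimal transport. The entropy argument follows correlation rounding (Raghavendra and Tan 2012). Section 7 combines the sampling of Arora, Karger, and Karpinski (1999) with the use of multiplicative weights by Hardt and Rothblum (2010) to answer many queries with few updates. Theorem 2 uses the conflict graph of Feige et al. (1996) at the square-root scale of Aaronson, Impagliazzo, and Moshkovitz (2014).

## 2 Preliminaries

### 2.1 Multi-Channel Persuasion

A state $\theta$ is drawn from a prior $\mu$ with full support on a set $\Theta$ of size $d\ge2$. Receiver $i\in\mathcal N$ has a set $A_i$ of at most $k$ actions ($k\geq 2$) and a payoff $r_i(\theta,a)\in[0,1]$. The sender's payoff is $\sum_i w_i\,s_i(\theta,a_i)$, where $s_i(\theta,a)\in[0,1]$ and the weights $w_i>0$ sum to one. All data are rational and given explicitly. For $x\in\mathbb R^\Theta$ we write $r_i(x,a)=\sum_\theta x(\theta)r_i(\theta,a)$, and likewise for $s_i$.

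Receiver $i$ hears a nonempty set $C_i$ of channels. A *signaling scheme* $\phi$ maps each state to a distribution over finitely many tuples of signals, with one signal per channel. It also assigns an action to each receiver as a function of what that receiver hears. We denote by $\xi_i\in\Delta_\Theta$ the resulting random posterior of receiver $i$.

**Hierarchies.** A *node* is a maximal group of receivers with the same set of channels. We write $v(i)$ for the node of $i$, and $C_v$ and $\xi_v$ for the channels and the posterior of node $v$. Node $u$ *dominates* $v$ if $C_v\subseteq C_u$. In that case,
$$\mathbb E[\xi_u\mid\text{what }v\text{ hears}]=\xi_v. \tag{1}$$

The hierarchy is a *reporting forest* if every node is immediately dominated by at most one other node, its parent. It is a *broadcast forest* if every node immediately dominates at most one other node, its parent. The *depth* is the largest number of nodes on a path from a root to a leaf.

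### 2.2 Computational Problems

A scheme is *$\epsilon$-persuasive* if every receiver's action $a_i$ always satisfies $r_i(\xi_i,a_i)\ge\max_b r_i(\xi_i,b)-\epsilon$. Its *value* is the sender's expected payoff. Let $OPT_\epsilon$ be the supremum of the values of $\epsilon$-persuasive schemes, and let $OPT=OPT_0$.

An *$\epsilon$-solution* is an $\epsilon$-persuasive scheme with value at least $OPT-\epsilon$. Our algorithms output a procedure that samples the signals given $\theta$, together with the exact value of the scheme. Computing an $\epsilon$-solution and its value decides the *$\epsilon$-gap problem*: given a threshold $t$, distinguish $OPT\ge t$ from $OPT_\epsilon<t-\epsilon$.

## 3 Hardness of Signaling in Hierarchies

Our first result shows that some restriction on the hierarchy is needed.

**Theorem 1.** *There is a constant $\epsilon>0$ for which the $\epsilon$-gap problem is $\mathsf{NP}$-hard. This holds with four states, three actions, uniform weights, and at most two channels per receiver.*

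The second result shows that forests do not admit a PTAS in general, assuming the Exponential Time Hypothesis (ETH).

**Theorem 2.** *Assuming ETH, there is a constant $\epsilon>0$ such that, for every $c>0$, the $\epsilon$-gap problem cannot be solved in time $N^{O(\log^{1-c}N)}$. This holds for reporting forests of depth two, and it also holds for chains.*

Both reductions use the same conflict. The sender wants some receivers to learn bits of the state, and wants a receiver who dominates them not to learn the products of those bits.

## 4 Unifying Reporting and Broadcast Forests

We collect three tools used by both algorithms. Fix a rational $\epsilon\in(0,1]$ and let $\Lambda=3/\epsilon$.

The first tool turns approximate persuasiveness into a stability property of the objective. For $x\in\mathbb R_{\ge0}^\Theta$, define
$$G_i(x,a)=s_i(x,a)-\frac1\epsilon\max_{b\in A_i}\big(r_i(x,b)-r_i(x,a)\big),\qquad U_i(x)=\max_{a\in A_i}G_i(x,a).$$
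The function $G_i(\cdot,a)$ is concave and positively homogeneous. Let $U(\phi)=\sum_iw_i\,\mathbb E[U_i(\xi_i)]$.

Let $T_i$ be the set of the at most $4k$ functions $\pm r_i(\cdot,a)$ and $\pm s_i(\cdot,a)$. We measure errors with the seminorm $\|x\|_i=\max_{f\in T_i}f\cdot x$.

**Lemma 1.** *The following hold.*

1. *On $\Delta_\Theta$, we have $0\le U_i\le1$, and both $U_i$ and $G_i(\cdot,a)$ are $\Lambda$-Lipschitz with respect to $\|\cdot\|_i$.*
2. *$\sup_\phi U(\phi)\ge OPT$.*
3. *If every receiver plays a maximizer of $G_i(\xi_i,\cdot)$, then $\phi$ is $\epsilon$-persuasive and has value at least $U(\phi)$.*

The second tool lets us address nodes instead of channels.

**Lemma 2** (Essentially Babichenko et al. 2022). *Suppose the sender draws a message $m_v$ for each node $v$, jointly and depending on $\theta$. The messages can be sent so that each node learns exactly the messages of the nodes it dominates.*

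The third tool is a notion of depth that accounts for weights. Consider a rooted forest with positive weights $w_v$ summing to one. Write $v\preceq u$ if $v$ is an ancestor of $u$ or $v=u$, and let $W_v=\sum_{u\succeq v}w_u$. Exchanging the order of summation gives, for every function $g$,
$$\sum_u w_u\sum_{v\preceq u}g(v)=\sum_vW_v\,g(v). \tag{2}$$

**Definition 1** (Weighted depth). *The weighted depth of $u$ is $h(u)=\sum_{v\preceq u}w_v/W_v$.*

By Equation (2), $\sum_uw_uh(u)=1$. Thus the average weighted depth is one, however deep the forest is.

## 5 Warming Up: Shallow Reporting Forests

We first treat reporting forests of small depth, in a form that we reuse in Section 6.

**Definition 2** ($q$-uniform posterior). *A posterior is $q$-uniform if it is the empirical distribution of $q$ states, with repetitions allowed.*

The set $\Xi^q$ of these posteriors has size at most $d^q$. It contains the point masses $e_\theta$.

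Fix a set $R$ of nodes that contains the roots, and suppose every path from a root contains at most $L$ nodes of $R$. Let $\mathrm{top}(v)$ be the nearest node $u\preceq v$ in $R$, and let $\mathrm{top}(i)=\mathrm{top}(v(i))$. For $v\in R$, let $p(v)$ be its nearest proper ancestor in $R$. If $v$ is a root, $p(v)$ is an artificial node $\top$ that knows the state. Set
$$\rho=\frac{\epsilon^2}{6(L+1)},\qquad q=\left\lceil\frac{\lceil\log_2 4k\rceil}{2\rho^2}\right\rceil.$$

The following LP gives each $v\in R$ a random *label* in $\Xi^q$. The variables $\gamma_v$ encode the distribution of this label. The variables $z_v$ encode the joint distribution of the labels of $p(v)$ and $v$. We fix $\gamma_\top(e_\theta)=\mu(\theta)$, with $\gamma_\top=0$ elsewhere.

$$\max_{\gamma,z\ge0}\ \sum_{i\in\mathcal N}w_i\sum_{y\in\Xi^q}\gamma_{\mathrm{top}(i)}(y)\,U_i(y)\quad\text{s.t.} \tag{3a}$$
$$\sum_{y}z_v(y',y)=\gamma_{p(v)}(y'),\qquad\sum_{y'}z_v(y',y)=\gamma_v(y)\qquad\forall v\in R,\ \forall y,y'\in\Xi^q \tag{3b}$$
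$$\sum_y\Big\|\sum_{y'}z_v(y',y)\,(y'-y)\Big\|_i\le\rho\qquad\forall v\in R,\ \forall i\in\mathcal N. \tag{3c}$$

Constraints (3c) become linear with one auxiliary variable per norm. They say that the labels form a martingale up to an error that no receiver's payoffs can magnify. Our decomposition lemma shows that every scheme yields such labels.

**Theorem 3.** *For every scheme $\phi$ on a reporting forest, LP 3 has a feasible solution with value at least $\sum_iw_i\,\mathbb E[U_i(\xi_{\mathrm{top}(i)})]-\Lambda\rho$.*

The labels need not be true posteriors. To recover a scheme, we draw each label from its parent's label alone, without looking at the state. The true posteriors then form an exact martingale, and they drift from the labels by at most $\rho$ per level.

**Lemma 3.** *Given a feasible solution to LP 3 with value $V$, one can compute an $\epsilon$-persuasive scheme with value at least $V-\Lambda L\rho$. The running time is polynomial in the sizes of the LP and the solution.*

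Take $R$ to be the set of all nodes. Since $\Lambda(L+1)\rho=\epsilon/2$, Lemma 1 gives the following.

**Corollary 1.** *On reporting forests of depth $L$, an $\epsilon$-solution can be computed in time $\mathrm{poly}(N)\,d^{O(L^2\log k/\epsilon^4)}$.*

## 6 Reporting Forests

Next, we remove the dependence on the depth. At most $\ln d$ nats of information are lost along any path from a root. Hence, if we cut the paths into segments of small weighted depth, most receivers know almost as much as the top node of their segment.

**Lemma 4.** *Given a reporting forest, one can compute in polynomial time a set $R$ that contains the roots, has $L=O(\log d/\epsilon^5)$, and satisfies, for every scheme $\phi$,*
$$\sum_iw_i\,\mathbb E[U_i(\xi_{\mathrm{top}(i)})]\ge U(\phi)-\epsilon/2.$$

Solving LP 3 for this set gives the QPTAS.

**Theorem 4.** *On reporting forests of any depth, an $\epsilon$-solution can be computed deterministically in time $\mathrm{poly}(N)\,d^{O(\log^2d\,\log k/\epsilon^{14})}$.*

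## 7 Broadcast Forests

In a broadcast forest, a node can remember all the messages on its path, so errors need not accumulate. The difficulty is to describe the posteriors along a whole path with only $O(\log d)$ symbols. We do so by sending symbols only for a random sample of the receivers.

### 7.1 LP for Sampled Receivers

Order the receivers within each node arbitrarily. Write $j\preceq i$ if $v(j)$ is a proper ancestor of $v(i)$, or if $v(j)=v(i)$ and $j$ does not come after $i$. This makes the receivers a weighted forest, and $W_i$ and $h(i)$ refer to it. Set
$$\beta=\frac{\epsilon^2}{24},\qquad K=\frac{\lceil\log_2d\rceil}{\beta^2},\qquad B=\Big\lceil\frac{2K}{\epsilon}\Big\rceil.$$

Put each receiver $i$ in a sample $S$ independently with probability $p_i=\min\{1,Kw_i/W_i\}$. We call $i$ *active* if at most $B$ sampled receivers $j$ satisfy $j\preceq i$.

A *symbol* for a sampled receiver $j$ is a pair $(f_j,a_j)\in T_j\times A_j$. A *transcript* $\tau$ of node $v$ lists a symbol for each active sampled receiver in $v$ and in its ancestors. Each node has at most $(4k^2)^B$ transcripts.

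A transcript of $v(i)$ determines, for an active receiver $i$, the *estimated posterior*
$$\pi_i(\theta)\ \propto\prod_{j\in S,\ j\prec i}\big(1+\beta f_j(\theta)\big). \tag{4}$$
It also determines an action $\hat a_i(\tau)$. This is $a_i$ if $i\in S$, and a fixed maximizer of $G_i(\pi_i,\cdot)$ otherwise. These quantities do not depend on any scheme, so they can serve as data for an LP.

The LP has a vector of variables $x_v(\tau)\in\mathbb R^\Theta_{\ge0}$ for each node and transcript. Its entry for $\theta$ is the probability that the state is $\theta$ and the transcript of $v$ is $\tau$.

$$\max_{x\ge0}\ \sum_{i\text{ active}}w_i\sum_\tau G_i\big(x_{v(i)}(\tau),\hat a_i(\tau)\big)\quad\text{s.t.} \tag{5a}$$
$$\sum_\tau x_v(\tau)=\mu\qquad\text{for every root }v \tag{5b}$$
$$\sum_{\tau\text{ extending }\sigma}x_v(\tau)=x_u(\sigma)\qquad\text{for every }v\text{ with parent }u\text{ and every transcript }\sigma\text{ of }u. \tag{5c}$$

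Each $G_i(\cdot,a)$ is a minimum of at most $k$ linear functions, so this is an LP. The next two lemmas relate it to signaling schemes.

**Lemma 5.** *Given a feasible solution to LP 5, one can compute an $\epsilon$-persuasive scheme whose value is at least that of the solution.*

**Lemma 6.** *For every scheme $\phi$ on a broadcast forest, the optimal value of LP 5 is at least $U(\phi)-\epsilon$ in expectation over $S$.*

To prove Lemma 6, we let each sampled receiver correct the estimate in the direction where it is most wrong. Only a limited amount of correction fits on a path. Since the sample is random, the estimate must also be accurate for most receivers outside it.

### 7.2 PTAS

The algorithm draws $S$, solves LP 5, and applies Lemma 5.

**Theorem 5.** *On broadcast forests of any depth, a randomized algorithm computes in time $\mathrm{poly}(N)\,d^{O(\log k/\epsilon^5)}$ a scheme that is always $\epsilon$-persuasive and has expected value at least $OPT-\epsilon$.*

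For constant $k$ this is a PTAS. In general it runs in time $N^{O(\log N)}$ for fixed $\epsilon$. This essentially matches Theorem 2, whose proof applies to randomized algorithms under the randomized version of ETH.

## A Proofs Omitted from Section 3

### Proof of Theorem 1

Let $\alpha$ denote the independence number. There is a constant $\kappa\in(0,1)$ such that, given a cubic graph with $m$ vertices and an integer $t$, it is $\mathsf{NP}$-hard to distinguish $\alpha\ge t$ from $\alpha\le t-\kappa m$ (Chlebík and Chlebíková 2006). We delete every $K_4$ component and adjust $t$. By Brooks' theorem, the remaining graph can be properly 3-colored in polynomial time (Lovász 1975). Let $\epsilon=\kappa/30$.

**Construction.** The state is uniform over the four triples $(b_1,b_2,b_3)\in\{\pm1\}^3$ with $b_1b_2b_3=1$. These bits are uniform and pairwise independent.

There is a channel for each vertex, and a receiver for each vertex and each edge. The $n=5m/2$ receivers have equal weights. A vertex hears its own channel, and its *target* is the bit indexed by its color. An edge hears the channels of its two endpoints. Its target is the product of their targets, which is the third bit.

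Each receiver either guesses its target or passes. A guess pays the receiver 1 if it is correct and 0 otherwise. Passing pays 1 to a vertex and $3/4$ to an edge. The payoff $s_i$ is 1 for a vertex that guesses and for an edge that passes, and 0 otherwise.

**Completeness.** Take a maximum independent set. On the channel of each of its vertices, send that vertex's target. Send constant signals elsewhere. Guessing correctly is a best response for these vertices, and the other vertices pass. Each edge hears at most one bit, which is independent of its target, so it passes. Hence $OPT\ge(\alpha+3m/2)/n$.

**Soundness.** Fix an $\epsilon$-persuasive scheme. Each vertex makes a wrong guess with probability at most $\epsilon$.

For an edge $e$, let $E_e$ be the event that both endpoints guess and $e$ passes. This event and the two guesses are determined by what $e$ hears. Given any observation of $e$ in $E_e$, the product of the two guesses is correct with probability at most $3/4+\epsilon$, since passing is an $\epsilon$-best response. So one of the guesses is wrong with conditional probability at least $1/4-\epsilon\ge1/5$. It follows that $\Pr(E_e)\le10\epsilon$.

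Let $Q$ be the random set of vertices that guess, and let $e(Q)$ be the number of edges inside $Q$. Then $|Q|\le\alpha+e(Q)$. At most $3m/2-e(Q)+\sum_e\mathbb 1_{E_e}$ edges pass. Therefore
$$OPT_\epsilon\le\frac{\alpha+3m/2+15\epsilon m}{n}.$$
If $\alpha\le t-\kappa m$, this is at most $(t+3m/2)/n-\kappa/5$. Since $\kappa/5>\epsilon$, the theorem follows. ∎

### Proof of Theorem 2

Under ETH, 3SAT with $\nu$ clauses cannot be solved in time $2^{o(\nu)}$ (Impagliazzo, Paturi, and Zane 2001). Dinur (2007) gives a constant $\kappa\in(0,1)$ and a polynomial-time map to 3-CNF formulas with $m\le\nu\,\mathrm{polylog}\,\nu$ clauses. The map preserves satisfiability. For an unsatisfiable input, every assignment violates at least $\kappa m$ clauses of the output. Let $\epsilon=\kappa/400$ and $\ell=\lceil\sqrt m\rceil$.

**Construction.** Split the clauses into $\ell$ groups of at most $\ell$ clauses each. Let $X_t$ be the set of assignments to the variables of group $t$ that satisfy the whole group. We may assume that each $X_t$ is nonempty, since otherwise the formula is unsatisfiable. Let $X$ be the disjoint union of these sets, so that $|X|\le\ell\,2^{3\ell}$. Two elements from different groups *conflict* if they disagree on a variable.

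Let $b=2^{-\ell-2}$. Alon et al. (1992) construct a multiset $\Theta\subseteq\{\pm1\}^X$ of size $O((|X|/b)^2)$, in time polynomial in that size, such that
$$\Big|\mathbb E\prod_{x\in J}\theta_x\Big|\le b\qquad\text{for every nonempty }J\subseteq X,$$
where $\theta$ is uniform on $\Theta$. We use this as the state.

Each receiver $t\in\{1,\dots,\ell\}$ has weight $1/(2\ell)$ and actions $(x,\sigma)\in X_t\times\{\pm1\}$. Both $r_t$ and $s_t$ equal $\mathbb 1\{\theta_x=\sigma\}$.

Receiver 0 has weight $1/2$. It can pass, with $r_0=3/4$ and $s_0=1$. It can also choose a conflicting pair $\{x,x'\}$ and a sign $\sigma$, with $r_0=\mathbb 1\{\theta_x\theta_{x'}=\sigma\}$ and $s_0=0$.

There are channels $0,\dots,\ell$, and receiver 0 hears them all. To get a reporting forest of depth two, receiver $t\geq1$ hears only channel $t$. To get a chain, it hears channels $1,\dots,t$. The rest of the proof applies to both cases.

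**Completeness.** A satisfying assignment gives elements $x_t\in X_t$ with no conflicts. Send $\theta_{x_t}$ on channel $t$, so that receivers $1,\dots,\ell$ are always correct.

The indicator that these signals equal $(\sigma_1,\dots,\sigma_\ell)$ is
$$2^{-\ell}\sum_{J\subseteq\{1,\dots,\ell\}}\ \prod_{t\in J}\sigma_t\theta_{x_t}.$$
Its expectation is at least $2^{-\ell}-b=3b$. A conflicting pair $\{x,x'\}$ is not contained in $\{x_1,\dots,x_\ell\}$. Multiplying the indicator by $\theta_x\theta_{x'}$ thus gives an average of signed nonempty products, whose expectation is at most $b$ in absolute value.

So the conditional bias of $\theta_x\theta_{x'}$ is at most $1/3$, and every guess of receiver 0 is correct with probability at most $2/3$. Receiver 0 passes, and $OPT=1$.

**Soundness.** Suppose an $\epsilon$-persuasive scheme has value at least $1-2\epsilon$. For an observation $o$ of receiver 0, let
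$$D(o)=\mathbb 1\{\text{receiver 0 does not pass}\}+\frac1\ell\sum_t\Pr(\text{receiver }t\text{ is wrong}\mid o).$$
Then $\mathbb E[D]\le4\epsilon$, so some observation $o$ has $D(o)\le4\epsilon<1$. Receiver 0 passes at $o$, and $o$ determines the actions $(x_t,\sigma_t)$ of all the other receivers.

Call $t$ *good* if its error probability given $o$ is at most $1/20$. All but $80\epsilon\ell$ indices are good. If $t$ and $t'$ are good, then $\theta_{x_t}\theta_{x_{t'}}=\sigma_t\sigma_{t'}$ with conditional probability at least $9/10>3/4+\epsilon$. Since receiver 0 passes, $x_t$ and $x_{t'}$ do not conflict.

The good elements therefore extend to an assignment that violates at most $80\epsilon\ell^2\le320\epsilon m<\kappa m$ clauses. Hence unsatisfiable inputs have $OPT_\epsilon\le1-2\epsilon$.

Finally, the instance has size $N=2^{O(\ell)}$, so $\log N\le\nu^{1/2+o(1)}$. For $c\in(0,1)$, a running time of $N^{O(\log^{1-c}N)}$ would solve 3SAT in time $2^{\nu^{1-c/2+o(1)}}$, contradicting ETH. ∎

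## B Proofs Omitted from Section 4

**Proof of Lemma 1.** We always have $G_i(\xi,a)\le s_i(\xi,a)\le1$. If $a$ is an exact best response, then $G_i(\xi,a)=s_i(\xi,a)\ge0$. This gives $0\le U_i\le1$ and part 2.

Moving from $\xi$ to $\xi'$ changes each $s_i(\cdot,a)$ and each $r_i(\cdot,a)$ by at most $\|\xi-\xi'\|_i$. So $G_i(\cdot,a)$ and $U_i$ change by at most $(1+2/\epsilon)\|\xi-\xi'\|_i\le\Lambda\|\xi-\xi'\|_i$.

If $a$ maximizes $G_i(\xi,\cdot)$, then $G_i(\xi,a)\ge0$. The receiver thus loses at most $\epsilon\,s_i(\xi,a)\le\epsilon$ by playing $a$. Moreover, $s_i(\xi,a)\ge G_i(\xi,a)=U_i(\xi)$. This gives part 3. ∎

**Proof of Lemma 2.** Encode $m_v$ as a bit string of fixed length. Using fresh randomness, split it into $|C_v|$ uniformly random strings whose XOR is $m_v$. Send one string on each channel of $C_v$.

A node $u$ with $C_v\subseteq C_u$ recovers $m_v$. Any other node sees only a proper subset of these strings. Such a subset is uniform and independent of the state, the messages, and the strings made for other nodes. ∎

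## C Proofs Omitted from Section 5

**Proof of Theorem 3.** Run $\phi$. For each $v\in R$, let $Y_v$ be the empirical distribution of $q$ fresh independent samples from $\xi_v$. Let $Y_\top=\xi_\top=e_\theta$. Define $\gamma_v$ as the law of $Y_v$, and $z_v$ as the law of $(Y_{p(v)},Y_v)$. Constraints (3b) hold by construction.

Fix $i$ and condition on $\xi_v$. For $f\in T_i$, the quantity $f\cdot(Y_v-\xi_v)$ is an average of $q$ independent centered variables, each lying in an interval of length one. By Hoeffding's lemma, $\mathbb E\,e^{t f\cdot(Y_v-\xi_v)}\le e^{t^2/(8q)}$. Since $|T_i|\le4k$, Jensen's inequality gives
$$\mathbb E\|Y_v-\xi_v\|_i\le\min_{t>0}\Big(\frac{\ln4k}{t}+\frac{t}{8q}\Big)=\sqrt{\frac{\ln4k}{2q}}\le\rho. \tag{6}$$

Let $\mathcal F_v$ denote what $v$ hears. Given $\mathcal F_v$, the label $Y_v$ is independent of $Y_{p(v)}$. Sampling preserves the mean, so Equation (1) gives
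$$\mathbb E[Y_{p(v)}\mid\mathcal F_v,Y_v]=\mathbb E[\xi_{p(v)}\mid\mathcal F_v]=\xi_v.$$
The left-hand side of (3c) is therefore
$$\mathbb E\big\|\mathbb E[Y_{p(v)}-Y_v\mid Y_v]\big\|_i=\mathbb E\big\|\mathbb E[\xi_v-Y_v\mid Y_v]\big\|_i\le\rho,$$
by Jensen's inequality and (6).

Finally, Lemma 1 and (6) give $\mathbb E[U_i(Y_v)]\ge\mathbb E[U_i(\xi_v)]-\Lambda\rho$. Taking $v=\mathrm{top}(i)$ and averaging over $i$ bounds the objective. ∎

**Proof of Lemma 3.** Given $\theta$, set $Y_\top=e_\theta$ and visit $R$ from the roots down. If $Y_{p(v)}=y'$, choose $Y_v=y$ with probability $z_v(y',y)/\gamma_{p(v)}(y')$, using fresh randomness. By induction and (3b), the pair $(Y_{p(v)},Y_v)$ has law $z_v$. Using Lemma 2, give each node $u$ of the original forest the message $Y_{\mathrm{top}(u)}$.

Consider a receiver $i$ with $\mathrm{top}(i)=v$. It learns $Y_v$ and the labels of some descendants of $v$ in $R$. Those labels are independent of $\theta$ given $Y_v$. Its posterior is thus $\zeta_v=\mathbb E[e_\theta\mid Y_v]$.

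Let $\zeta_\top=e_\theta$. Since $Y_v$ is independent of $\theta$ given $Y_{p(v)}$, we have $\zeta_v=\mathbb E[\zeta_{p(v)}\mid Y_v]$. This recursion computes all the posteriors. It also gives
$$\zeta_v-Y_v=\mathbb E[\zeta_{p(v)}-Y_{p(v)}\mid Y_v]+\mathbb E[Y_{p(v)}-Y_v\mid Y_v].$$
By Jensen's inequality and (3c),
$$\mathbb E\|\zeta_v-Y_v\|_i\le\mathbb E\|\zeta_{p(v)}-Y_{p(v)}\|_i+\rho.$$
The error at $\top$ is zero, so $\mathbb E\|\zeta_v-Y_v\|_i\le L\rho$.

Let each receiver play a maximizer of $G_i(\zeta_{\mathrm{top}(i)},\cdot)$. By Lemma 1, the scheme is $\epsilon$-persuasive and has value at least $V-\Lambda L\rho$. Its exact value can be computed from the $\gamma_v$ and the posteriors. ∎

## D Proofs Omitted from Section 6

**Proof of Lemma 4.** Give each node the total weight of its receivers, and let
$$\eta=\frac{\epsilon^4}{72\lceil\log_2d\rceil}.$$
Call $v$ *shallow* if $h(v)\le4/\epsilon$. Roots are shallow, and so are the ancestors of shallow nodes. Since the average weighted depth is one, the other nodes have total weight at most $\epsilon/4$.

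Let $R$ consist of the roots and of the shallow nodes $v$ for which $\lfloor h(v)/\eta\rfloor$ exceeds the corresponding value at the parent. Every path contains at most $1+4/(\epsilon\eta)=O(\log d/\epsilon^5)$ nodes of $R$. Moreover, every shallow node satisfies
$$h(v)-h(\mathrm{top}(v))<\eta. \tag{7}$$

Fix $\phi$, and let $I(v)\in[0,\ln d]$ be the mutual information between $\theta$ and what $v$ hears. It is non-increasing along every path from a root. By the chain rule,
$$J(v):=I(\mathrm{top}(v))-I(v)=\mathbb E\big[\mathrm{KL}(\xi_{\mathrm{top}(v)}\,\|\,\xi_v)\big].$$
By Equation (2),
$$\sum_{v\text{ shallow}}w_vJ(v)=\sum_uw_u\sum_{v\preceq u,\ v\text{ shallow}}\frac{w_v}{W_v}J(v).$$

Fix $u$, and split the shallow nodes $v\preceq u$ into segments with the same value of $\mathrm{top}(v)$. Consider a segment with first node $r$ and last node $r'$. We have $J(r)=0$, and $J(v)\le I(r)-I(r')$ throughout the segment. By (7), the ratios $w_v/W_v$ of its nodes other than $r$ sum to less than $\eta$. So the segment contributes at most $\eta\,(I(r)-I(r'))$ to the inner sum.

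These differences add up to at most $\ln d$ over the segments. Hence $\sum_{v\text{ shallow}}w_vJ(v)\le\eta\ln d$.

Payoffs lie in $[0,1]$, so $\|\xi-\xi'\|_i$ is at most the total variation distance between $\xi$ and $\xi'$. Pinsker's and Jensen's inequalities then give
$$\sum_{i:\ v(i)\text{ shallow}}w_i\,\mathbb E\|\xi_{\mathrm{top}(i)}-\xi_i\|_i\le\sqrt{\frac{\eta\ln d}{2}}\le\frac{\epsilon^2}{12}.$$
By Lemma 1, these receivers lose at most $\Lambda\epsilon^2/12=\epsilon/4$ in total. The remaining receivers lose at most their weight, which is at most $\epsilon/4$. ∎

**Proof of Theorem 4.** Compute $R$ by Lemma 4, solve LP 3, and apply Lemma 3. By Theorem 3, the resulting $\epsilon$-persuasive scheme has value at least
$$U(\phi)-\epsilon/2-\Lambda(L+1)\rho=U(\phi)-\epsilon$$
for every $\phi$. By Lemma 1, its value is at least $OPT-\epsilon$. The LP has size polynomial in $N$ and $d^q$, and $q=O(L^2\log k/\epsilon^4)=O(\log^2d\,\log k/\epsilon^{14})$. ∎

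## E Proofs Omitted from Section 7

**Proof of Lemma 5.** Given $\theta$, visit the nodes from the roots down. A root $v$ draws $\tau$ with probability $x_v(\tau)(\theta)/\mu(\theta)$. A node $v$ whose parent $u$ has transcript $\sigma$ draws an extension $\tau$ with probability $x_v(\tau)(\theta)/x_u(\sigma)(\theta)$. These are distributions by (5b) and (5c). Using Lemma 2, give each node its transcript as a message.

Node $v$ learns its own transcript and those of its ancestors, which are determined by its own. Its posterior at $\tau$ is thus proportional to $x_v(\tau)$. By homogeneity,
$$\mathbb E[U_i(\xi_i)]=\sum_\tau U_i\big(x_{v(i)}(\tau)\big).$$
This is nonnegative for every $i$. For active $i$, it is at least $\sum_\tau G_i(x_{v(i)}(\tau),\hat a_i(\tau))$. Part 3 of Lemma 1 concludes the proof. ∎

**Proof of Lemma 6.** Run $\phi$ independently of $S$. Visit all the receivers, active or not, in an order consistent with $\preceq$. For receiver $j$, define $\pi_j$ by (4) and let $\delta_j=\|\xi_j-\pi_j\|_j$. With fixed tie-breaking, choose $f_j\in T_j$ such that $f_j\cdot(\xi_j-\pi_j)=\delta_j$, and choose $a_j$ maximizing $G_j(\xi_j,\cdot)$.

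Receiver $j$ hears everything that its predecessors hear. So, for fixed $S$, the quantities $\pi_j$, $f_j$, and $a_j$ are determined by what $j$ hears. They depend on $S$ only through the receivers strictly before $j$.

*Step 1: a feasible solution.* Fix $S$. The symbols above define a transcript $\tau_v$ for each node, determined by what $v$ hears. Set
$$x_v(\tau)(\theta)=\Pr(\text{the state is }\theta\text{ and }\tau_v=\tau).$$
This solution is feasible, and $x_v(\tau)=\mathbb E[\xi_v\,\mathbb 1\{\tau_v=\tau\}]$. By concavity and homogeneity, every active $i$ satisfies
$$\sum_\tau G_i\big(x_{v(i)}(\tau),\hat a_i(\tau)\big)\ge\mathbb E\big[G_i(\xi_i,\hat a_i)\big].$$
If $i\in S$, then $G_i(\xi_i,\hat a_i)=U_i(\xi_i)$. Otherwise, Lemma 1 gives
$$G_i(\xi_i,\hat a_i)\ge U_i(\pi_i)-\Lambda\delta_i\ge U_i(\xi_i)-2\Lambda\delta_i.$$
A receiver outside $S$ has $p_i<1$, and $U_i\le1$ for the inactive receivers. Averaging over $S$, the optimal value of LP 5 is therefore at least
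$$U(\phi)-\sum_iw_i\Pr(i\text{ is inactive})-2\Lambda\sum_{i:\ p_i<1}w_i\,\mathbb E[\delta_i]. \tag{8}$$

*Step 2: few receivers are inactive.* The expected number of sampled receivers $j\preceq i$ is at most $Kh(i)$. By Markov's inequality,
$$\sum_iw_i\Pr(i\text{ is inactive})\le\frac KB\sum_iw_ih(i)=\frac KB\le\frac\epsilon2.$$

*Step 3: the estimates are accurate.* Fix a receiver $u$, and let $\theta$ be the true state. Along the path to $u$, the estimate starts by giving $\theta$ probability $1/d$. Each sampled $j$ multiplies this probability by $(1+\beta f_j(\theta))/(1+\beta f_j\cdot\pi_j)$, and the probability never exceeds one. Hence
$$\sum_{j\in S,\ j\preceq u}\Big[\ln\big(1+\beta f_j(\theta)\big)-\ln\big(1+\beta f_j\cdot\pi_j\big)\Big]\le\ln d.$$

For $|t|\le1/2$ we have $t-t^2\le\ln(1+t)\le t$. The term for $j$ is thus at least $\beta(f_j(\theta)-f_j\cdot\pi_j)-\beta^2$. Given $S$ and what $j$ hears, the state has law $\xi_j$, so this lower bound has conditional expectation $\beta\delta_j-\beta^2$. The event $j\in S$ is independent of $\delta_j$. Taking expectations,
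$$\sum_{j\preceq u}p_j\big(\beta\,\mathbb E[\delta_j]-\beta^2\big)\le\ln d.$$
Multiplying by $w_u$, summing over $u$, and applying Equation (2) gives
$$\sum_jW_jp_j\big(\beta\,\mathbb E[\delta_j]-\beta^2\big)\le\ln d.$$
We have $W_jp_j\le Kw_j$, with equality when $p_j<1$. Since $\delta_j\ge0$ and $\ln d\le\beta^2K$,
$$\beta K\sum_{j:\ p_j<1}w_j\,\mathbb E[\delta_j]\le\ln d+\beta^2K\le2\beta^2K.$$

The last term of (8) is therefore at most $4\Lambda\beta=\epsilon/2$. Together with Step 2, this proves the lemma. ∎

**Proof of Theorem 5.** Lemmas 5 and 6 give an $\epsilon$-persuasive scheme with expected value at least $U(\phi)-\epsilon$ for every $\phi$. By Lemma 1, this expected value is at least $OPT-\epsilon$.

Since $B=O(\log d/\epsilon^5)$, each node has at most $(4k^2)^B=d^{O(\log k/\epsilon^5)}$ transcripts. Each estimate in (4) involves at most $B$ rational factors per state. So LP 5 can be written and solved within the stated time. ∎
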